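\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mas}{\mathrm{mas}}
\newcommand{\eps}{\epsilon}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}

\title{Information Pooling for Contextual Bandits with Graph Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contextual bandits with graph feedback describe decision problems in which an action reveals the rewards of other actions, possibly in other contexts. We consider stochastic rewards and contexts chosen by an adaptive adversary. For $M$ contexts sharing a feedback graph $G$ on $K$ actions, Wen, Han and Zhou (2024) introduced a graph parameter $\beta_M(G)$ and proved a regret lower bound of $\Omega(\sqrt{\beta_M(G)T})$ for large $T$. They matched it for special graphs and for special context sequences, and left the general case open. First, we close this gap. We give a polynomial-time algorithm with regret $O(\sqrt{\beta_M(G)T\log(MK)})$ for every strongly observable graph and arbitrary contexts. On some graphs this improves the best previous guarantee by a factor of $K^{1/4}$, up to logarithms. Second, we characterize the large-horizon minimax regret of every strongly observable graph on context--action pairs, with no product structure. Finally, when the contexts share a graph, we determine the minimax regret up to a logarithmic factor for every graph, every number of contexts and every horizon.
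\end{abstract}

\section{Introduction}

In many repeated decisions, the outcome of one action tells the learner what other actions would have earned. A bidder who sees the winning bid can evaluate all higher bids, and can do so for every private value she might have had. The first kind of side information is modeled by a \emph{feedback graph} \cite{MS11}, and the second by \emph{cross-learning} between contexts \cite{BGMMS23}.

We study the model of Wen, Han and Zhou \cite{WHZ24}, which combines the two. There are $M$ contexts, $K$ actions, and a known directed graph $G$ on the actions. In each of $T$ rounds the learner sees a context and plays an action. It then observes the stochastic rewards of the out-neighbors of that action in all contexts. Regret is measured against the best action of each context. Wen et al.\ proved that the regret is $\Omega(\sqrt{\beta_M(G)T})$ when $T\ge\beta_M(G)^3$, where
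\begin{equation}\label{eq:beta}
\beta_M(G):=\max\Big\{\sum_{j=1}^M|I_j|\;:\;\begin{array}{l}I_1,\dots,I_M\text{ are disjoint independent sets of }G,\\ \text{with no edge from }I_i\text{ to }I_j\text{ for }i<j\end{array}\Big\}.
\end{equation}
As $M$ grows, this parameter moves from the independence number $\alpha(G)$ to the size $\mas(G)$ of the largest induced acyclic subgraph.

They matched the lower bound, up to logarithms, for \emph{self-avoiding} context sequences, in which a context never returns once another has replaced it. For general sequences their upper bound is
\begin{equation}\label{eq:old}
\widetilde O\Big(\sqrt{\min\{\overline\beta_M(G),\mas(G)\}\,T}\Big),
\end{equation}
where $\overline\beta_M$ is defined as in \eqref{eq:beta} without the condition on edges between the sets. This is tight for undirected graphs and for transitively closed graphs, but the minimax regret for general graphs remained open. The difficulty is that the adversary can interleave contexts. Between two visits to a context, other contexts may reveal part of what it needed to explore. Its exploration then breaks into many small pieces, which need not fit into a single independent set.

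We show that interleaving, even when adaptive, gains the adversary at most a logarithmic factor. Our starting point is the \emph{information pooling} scheme that Gaucher et al.\ \cite{GBCCP24} designed for feature-based bilateral trade. It runs successive elimination separately for each type of context, shares the statistics among all runs, and plays the surviving price about which the least is known. At each level of accuracy, the regret is charged to the shared counters instead of the contexts. With a feedback graph, playing a poorly known action and observing it are different things. Our algorithm does both, using the two optimal strategies of a zero-sum game.

\subsection{Our contributions}

We work with an arbitrary feedback graph $H$ on a set $V$ of context--action pairs, which includes the model above. We obtain the following results.
\begin{itemize}
\item First, we introduce combinatorial objects called \emph{ladders}, and derive from them a lower bound $\Omega(\Phi_T(H))$ valid for every graph and horizon (Theorem~\ref{thm:lower}). If $\lambda(H)$ is the largest size of a ladder, this gives $\Omega(\sqrt{\lambda(H)T})$ for $T\ge\lambda(H)^3$.

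\item Second, we give a polynomial-time algorithm with regret $O(\sqrt{\lambda(H)T\log|V|})$ for every strongly observable $H$ and adaptively chosen contexts (Theorem~\ref{thm:main}). These are exactly the graphs on which regret of order $\sqrt T$ is possible. In the model of Wen et al.\ the bound becomes
\[
O\Big(\sqrt{\beta_M(G)\,T\log(MK)}\Big),
\]
which settles their problem (Corollary~\ref{cor:beta}). There are graphs on which \eqref{eq:old} is of order $\sqrt{KT}$, while our bound is of order $K^{1/4}\sqrt{T\log K}$ (Appendix~\ref{app:example}).
\end{itemize}

Finally, for contexts that share a graph, we remove both the observability assumption and the condition on the horizon. By occasionally playing actions that it has already eliminated, the learner achieves regret $O\big((\log K+\sqrt{\log(MT)})\,\Phi_T\big)$ for all $G$, $M$ and $T$ (Theorem~\ref{thm:all}). Hence $\Phi_T$ is the minimax regret up to this logarithmic factor.

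\subsection{Related works}

\xhdr{Bandits with graph feedback.} Feedback graphs were introduced by Mannor and Shamir \cite{MS11}. Without contexts and for large $T$, Alon et al.\ \cite{ACDK15} showed that the minimax regret is $\widetilde\Theta(\sqrt{\alpha T})$, of order $T^{2/3}$, or linear, depending on the observability of the graph. Koc\'ak and Carpentier \cite{KC23} characterized it for all horizons when every action has a self-loop, and identified the value of suboptimal but informative actions at short horizons. These results allow adversarial losses. Theorem~\ref{thm:all} is a contextual counterpart for stochastic rewards. Exploration through a covering linear program appears in \cite{MS11,BES14}. Chen et al.\ \cite{CHLZ21} use such a program for upper bounds and its dual for lower bounds.

\xhdr{Cross-learning.} Balseiro et al.\ \cite{BGMMS23} introduced cross-learning, including a partial version in which each action has its own graph on the contexts. For stochastic rewards and adversarial contexts, their upper bound involves clique cover numbers and their lower bound involves acyclic subgraphs. Dann et al.\ \cite{DMMSS20} allow any graph on state--action pairs and obtain upper bounds in terms of $\mas$. Han et al.\ \cite{HZW20} combine cross-learning with one-sided feedback in first-price auctions. The closest work to ours is \cite{WHZ24}, whose algorithms also use layered elimination with shared observations. Our lower bound refines their sequential construction. When contexts are i.i.d., regret $\widetilde O(\sqrt{\alpha T})$ is achievable even with adversarial losses \cite{HH25} (see \cite{SZ23} for bandit feedback). The lower bound of \cite{WHZ24} rules this out for arbitrary contexts.

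\xhdr{Techniques.} We take the pooled elimination scheme and its accounting from \cite{GBCCP24}, where it is in turn related to cross-learning. The weights in Section~\ref{sec:all} follow the online set cover method of Alon et al.\ \cite{AAABN09}. The new ingredients are to \emph{play} the dual solution of the covering program, and to round an interleaved run into a ladder while losing only a constant factor.

\section{Preliminaries}

\xhdr{Notations.} Let $[k]=\{1,\dots,k\}$. In a directed graph, we say that $u$ \emph{observes} $v$, and write $u\to v$, if there is an edge from $u$ to $v$. Self-loops may be present or absent, and are ignored when we speak of independent or acyclic sets. Let $\Out(u)=\{v:u\to v\}$ and $\In(v)=\{u:u\to v\}$. For a nonnegative vector $p$ we write $p(S)=\sum_{v\in S}p(v)$. Vectors are extended by zero and compared coordinatewise. Sizes of multisets and sums over them count multiplicities, and $\deg(u,I)=\sum_{v\in I}\ind{u\to v}$.

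\xhdr{Learning protocol.} Each context $c\in[M]$ has a finite set $V_c$ of at least two actions. These sets are disjoint, and their union is $V$. The learner knows $T$ and a directed graph $H$ on $V$. In round $t$, an adversary chooses a context $c_t$, possibly as a function of the whole past. The learner sees $c_t$, plays $u_t\in V_{c_t}$, earns $r_t(u_t)$, and observes $r_t(v)$ for all $v\in\Out(u_t)$. The reward vector $r_t\in[0,1]^V$ has a fixed unknown mean $\mu$ conditionally on the past, on $c_t$ and on $u_t$. Its coordinates may be correlated.

\xhdr{Feedback models.} The graph $H$ is \emph{strongly observable} if, for every $c$, each $v\in V_c$ has a self-loop or is observed by all other vertices of $V_c$. Under \emph{complete cross-learning} we are given a graph $G$ on $[K]$, with $K\ge2$. We set $V_c=\{c\}\times[K]$, and let $(c,a)\to(c',a')$ if and only if $a\to a'$ in $G$. We denote this graph by $G_M$. It is strongly observable exactly when $G$, viewed as a graph with a single context, is. The partial cross-learning model of \cite{BGMMS23} is another special case of $H$.

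\xhdr{Regret.} The regret of an algorithm is
\[
R_T:=\E\sum_{t=1}^T\Big(\max_{v\in V_{c_t}}\mu(v)-\mu(u_t)\Big).
\]
We call the summand the \emph{gap} of $u_t$. The minimax regret $R_T^*(H)$ is the infimum over algorithms of the supremum of $R_T$ over reward distributions and adversaries.

\section{Warm-up: ladders and the lower bound}\label{sec:lower}

We begin with context sequences that are fixed in advance and self-avoiding. In each context, the learner has to decide whether one of several candidates is slightly better than a baseline action. This is hard when the candidates must be inspected one at a time, and when good actions of earlier contexts reveal nothing about them.

\begin{definition}\label{def:ladder}
A \emph{rung} in context $c$ is a pair $(b,I)$, where $b\in V_c$ and $I$ is a nonempty finite multiset of elements of $V_c\setminus\{b\}$, such that $\deg(u,I)\le1$ for all $u\in I\cup\{b\}$. A \emph{ladder} is a sequence of rungs $(b_1,I_1),\dots,(b_m,I_m)$ in distinct contexts such that
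\[
\deg(u,I_j)=0\qquad\text{for all }i<j\text{ and }u\in I_i\cup\{b_i\}.
\]
Its \emph{size} is $\sum_j|I_j|$, and its \emph{degree} is $\max_{u\in V}\sum_j\deg(u,I_j)$.
\end{definition}

The degree measures how much the learner can discover by playing one action outside the ladder. Let $\lambda(H)$ be the supremum of the sizes of all ladders. For real $D\ge1$, let $\lambda_D(H)$ be the supremum over ladders of degree at most $D$, and define
\[
\Phi_T(H):=\sup_{D\ge1}\ \min\Big\{\frac TD,\ D\,\lambda_D(H)\Big\}.
\]
Any two actions of a context form a ladder of size one. Thus $\lambda_D(H)\ge1$ and $\Phi_T(H)\ge\sqrt T$. The next lemma connects ladders with observability and with \eqref{eq:beta}.

\begin{lemma}\label{lem:ladder}
(i) If $H$ is strongly observable, then $\lambda(H)\le|V|$. Otherwise $\lambda_D(H)\ge\lfloor D\rfloor$ for all $D\ge1$.
(ii) If $G$ is strongly observable, then $\beta_M(G)/2\le\lambda(G_M)\le\beta_M(G)$.
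\end{lemma}

\begin{theorem}\label{thm:lower}
For every $H$ and $T$, we have $R_T^*(H)\ge\Phi_T(H)/64$, even if the context sequence must be self-avoiding and fixed in advance. In particular, $R_T^*(H)\ge\sqrt{\lambda(H)T}/64$ whenever $T\ge\lambda(H)^3$.
\end{theorem}

Both proofs are in Appendix~\ref{app:lower}. Taking $D=T^{1/3}$ shows that the regret is $\Omega(T^{2/3})$ on every graph that is not strongly observable.

\section{Strongly observable graphs with arbitrary contexts}\label{sec:main}

We now match Theorem~\ref{thm:lower} for large horizons. We first describe how a context explores in a single round, and then place this rule inside a pooled elimination scheme. The last step shows that the scheme can explore for a long time only if $H$ contains a large ladder.

\subsection{Building blocks: a covering game}

Suppose that the current context has a set $A$ of at least two surviving actions, and that those in a nonempty subset $U\subseteq A$ need more observations. Consider the zero-sum game in which one player picks $u\in A$, the other picks $v\in U$, and the first receives $\ind{u\to v}$. Let $g\in[0,1]$ be its value. A linear program yields distributions $x$ on $A$ and $y$ on $U$ with
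\begin{equation}\label{eq:game}
x(\In(v))\ge g\quad\text{for all }v\in U,\qquad y(\Out(u))\le g\quad\text{for all }u\in A.
\end{equation}
Let $\nu$ be the uniform distribution on $A$. The rule \textsc{Explore} returns
\[
\pi=\tfrac14x+\tfrac14y+\tfrac12\nu .
\]
The distribution $x$ is the fastest way to observe $U$. The distributions $y$ and $\nu$ have a different purpose: by \eqref{eq:game}, about $1/g$ draws from $y$, together with a baseline drawn from $\nu$, nearly form a rung. Playing them ensures that such a rung rarely observes an action that is still poorly known later on. Appendix~\ref{app:example} shows that playing $x$ alone can take $\Omega(M)$ times longer.

\subsection{Pooled elimination framework}

Algorithm~\ref{alg:main} works in layers $\ell=1,2,\dots$, with accuracies and quotas
\[
\eps_\ell=2^{-\ell},\qquad n_\ell=\Lambda_\ell/\eps_\ell^2,\qquad\text{where }\Lambda_\ell=\ln\big(2|V|(1+T\eps_\ell^2)\big).
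\]
Each context has its own layer and its own surviving actions. The statistics of a layer are shared by all contexts. They consist of an empirical mean $\widehat\mu_\ell(v)$ and an \emph{exposure} $N_\ell(v)$, which is the sum of the probabilities of observing $v$ in the rounds of that layer.

\begin{algorithm}[ht]
\caption{\textsc{Pooled Elimination}}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input}: graph $H$, horizon $T$, an exploration rule.
\State \textbf{Initialize}: $A_c=V_c$ and $\ell_c=1$ for all $c$; $N_\ell(v)=\widehat\mu_\ell(v)=0$ for all $\ell$ and $v$.
\For{$t\in[T]$}
\State Observe $c=c_t$
\While{$|A_c|\ge2$ and $N_{\ell_c}(v)\ge n_{\ell_c}$ for all $v\in A_c$}\Comment{Eliminate}
\State $A_c\gets\{v\in A_c:\widehat\mu_{\ell_c}(v)\ge\max_{u\in A_c}\widehat\mu_{\ell_c}(u)-2\eps_{\ell_c}\}$, then $\ell_c\gets\ell_c+1$
\EndWhile
\If{$|A_c|=1$} play the action in $A_c$
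\Else\Comment{A round of layer $\ell_c$}
\State $\ell\gets\ell_c$, $U\gets\{v\in A_c:N_\ell(v)<n_\ell\}$
\State Obtain $\pi$ from the exploration rule applied to $A_c$ and $U$, and play $u_t\sim\pi$
\State $N_\ell(v)\gets N_\ell(v)+\pi(\In(v))$ for all $v\in V$
\State For $v\in\Out(u_t)$, set $\widehat\mu_\ell(v)$ to the mean of its observations in rounds of layer $\ell$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Since $n_\ell\ge4^\ell$ and exposures never exceed $T$, only $O(\log T)$ layers are used. Each round takes polynomial time, and the algorithm never computes $\lambda(H)$.

We call an exploration rule \emph{admissible} if, in every round of every layer $\ell$, its output $\pi$ is a distribution on $V_c$, and there are $g\in[0,1]$ and a distribution $y$ on $U$ such that
\begin{itemize}
\item[(E1)] $\pi(\In(v))\ge g/4$ for all $v\in U$;
\item[(E2)] $y(\Out(u))\le g$ for all $u\in A_c$;
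\item[(E3)] $\pi\ge(y+\nu)/4$, where $\nu$ is uniform on $A_c$;
\item[(E4)] $\pi(V_c\setminus A_c)\le\eps_\ell$.
\end{itemize}
By \eqref{eq:game}, \textsc{Explore} is admissible. Let $T_\ell$ denote the number of rounds of layer $\ell$. The following lemma, proved in Appendix~\ref{app:regret}, reduces the analysis to counting these rounds.

\begin{lemma}\label{lem:regret}
With any admissible rule, Algorithm~\ref{alg:main} satisfies $R_T\le9\,\E\big[\sum_\ell\eps_\ell T_\ell\big]+32\sqrt T$.
\end{lemma}

\subsection{Closing the gap: from interleaved rounds to a ladder}

The central step is a bound on $T_\ell$ that holds on every run, however the contexts are ordered.

\begin{lemma}\label{lem:count}
With the rule \textsc{Explore}, we have $T_\ell\le5120\,\lambda(H)\,n_\ell$ for every $\ell$.
\end{lemma}

\begin{proof}[Proof sketch]
Let $g_s$ be the value of the game in the $s$-th round of the layer. Select this round with probability proportional to $g_s/n_\ell$. If it is selected, draw a baseline from $\nu_s$ and a small multiple of $1/g_s$ candidates from $y_s$. The factors $g_s$ cancel, so the expected number of candidates is of order $T_\ell/n_\ell$.

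By (E1), the values $g_s$ of any one context sum to $O(n_\ell)$, so a context is rarely selected twice. By (E2), the draws of one round rarely observe each other. By (E3) and the same cancellation, the expected number of earlier draws that observe a candidate $v$ is at most a small multiple of $N_\ell(v)/n_\ell$. This ratio is below one because $v\in U$. Each candidate is therefore free of conflicts with constant probability, and the conflict-free candidates form a ladder. The full proof is in Appendix~\ref{app:extract}.
\end{proof}

Layer $\ell$ thus costs at most of order $\min\{\eps_\ell T,\lambda(H)\Lambda_\ell/\eps_\ell\}$. Summing over layers gives our main result (see Appendix~\ref{app:sum}).

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every strongly observable $H$, every $T$ and every adversary, Algorithm~\ref{alg:main} with the rule \textsc{Explore} has regret
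\[
R_T\le C\sqrt{\lambda(H)\,T\ln(2|V|)}.
\]
\end{theorem}

Together with Lemma~\ref{lem:ladder} and Theorem~\ref{thm:lower}, this resolves the problem of \cite{WHZ24}.

\begin{corollary}\label{cor:beta}
For every strongly observable graph $G$ on $K$ actions, every $M$, and every $T\ge\beta_M(G)^3$,
\[
\tfrac1{91}\sqrt{\beta_M(G)\,T}\ \le\ R_T^*(G_M)\ \le\ C\sqrt{\beta_M(G)\,T\ln(2MK)}.
\]
The upper bound holds for all $T$.
\end{corollary}

\section{Trading off reward for information}\label{sec:all}

When the horizon is short, or the graph is not strongly observable, the learner may need to play an eliminated action for the sake of its observations. In this section we show how to do so under complete cross-learning. Let $H=G_M$, where $G$ is arbitrary. The vertices $(c,a)$, $c\in[M]$, have a common out-neighborhood, which we denote by $\Out(a)$.

A round of layer $\ell$ already costs about $\eps_\ell$, so we can afford eliminated actions with probability about $\eps_\ell$. We use this allowance in two ways. First, eliminated actions enter the covering game with a discounted payoff. Second, each layer keeps a weight $w_\ell(a)$ for every $a\in[K]$, initially $1/K$. The weights detect actions that help little in any single context but help a great deal across contexts. The resulting rule is Algorithm~\ref{alg:plus}.

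\begin{algorithm}[ht]
\caption{\textsc{Weighted-Explore}}\label{alg:plus}
\begin{algorithmic}[1]
\State \textbf{Input}: context $c$, layer $\ell$, sets $U\subseteq A\subseteq V_c$. Let $D_\ell=4/\eps_\ell$.
\State Set $h(u)=1$ for $u\in A$, and $h(u)=1/D_\ell$ for $u\in V_c\setminus A$
\State Compute the value $g$ and optimal strategies $x,y$ of the game on $V_c\times U$ with payoff $h(u)\ind{u\to v}$
\State Set $\widetilde x(u)=h(u)x(u)$ for $u\in V_c$
\State Set $z(c,a)=w_\ell(a)\,y(\Out(a))/D_\ell$ for $a\in[K]$
\State Update $w_\ell(a)\gets w_\ell(a)+z(c,a)/n_\ell$ for $a\in[K]$
\State \Return $\pi=\frac14\widetilde x+\frac14y+z+\gamma\nu$, where $\nu$ is uniform on $A$ and $\gamma$ makes the total mass one
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:weights}
The rule \textsc{Weighted-Explore} is admissible. Moreover, let $y_1,\dots,y_{T_\ell}$ be the distributions $y$ that it computes in layer $\ell$. Then, for every $a\in[K]$,
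\[
\sum_{s=1}^{T_\ell}y_s(\Out(a))\le D_\ell\,n_\ell\log_2(4K).
\]
\end{lemma}

This inequality controls the degree of the ladder extracted from layer $\ell$. We can then replace $\lambda$ by $\lambda_D$ in Lemma~\ref{lem:count}, with $D=\widetilde O(1/\eps_\ell)$, and obtain the following theorem. The proofs are in Appendix~\ref{app:all}.

\begin{theorem}\label{thm:all}
There is a universal constant $C'$ with the following property. Let $G$ be any directed graph on $K\ge2$ actions, let $M,T\ge1$, and set $L=\log_2(4K)+\sqrt{\ln(MT)}$. Against every adversary, Algorithm~\ref{alg:main} with the rule \textsc{Weighted-Explore} has regret at most $C'L\,\Phi_T(G_M)$. Consequently,
\[
\tfrac1{64}\Phi_T(G_M)\ \le\ R_T^*(G_M)\ \le\ C'L\,\Phi_T(G_M).
\]
\end{theorem}

For instance, suppose that $G$ is strongly observable and that one action observes all actions. The degree of a ladder then equals its size, so $\lambda_D=\min\{\lfloor D\rfloor,\lambda\}$. The minimax regret is therefore $\widetilde\Theta(\min\{T^{2/3},\sqrt{\beta_M(G)T}\})$ at every horizon.

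\begin{remark}
Theorem~\ref{thm:all} uses the fact that the observations of any action can be obtained in any context. For general $H$, our characterization is limited to strongly observable graphs and $T\ge\lambda(H)^3$. We do not claim that $\Phi_T(H)$ is tight outside this range.
\end{remark}

\appendix

\section{Basic facts from probability}\label{app:facts}

We use the following standard results (see, e.g., \cite{LS20}).
\begin{itemize}
\item \emph{Hoeffding's lemma.} If $X\in[0,1]$, then $\E e^{\theta(X-\E X)}\le e^{\theta^2/8}$ for all real $\theta$.
\item \emph{Ville's inequality.} If $(W_t)$ is a nonnegative supermartingale with $W_0=1$, then $\PP(\exists t:W_t\ge a)\le1/a$ for all $a>0$.
\item \emph{Pinsker's inequality.} For probability measures $P$ and $Q$, $\TV(P,Q)^2\le\KL(P\|Q)/2$.
\item \emph{Chain rule.} Fix an algorithm and a context sequence. Consider two instances with independent Bernoulli rewards that differ only in the mean of $v$, equal to $p$ and $q$ respectively. The divergence between the laws of the first $t$ rounds is $\KL(\mathrm{Ber}(p)\|\mathrm{Ber}(q))$ times the expected number of observations of $v$ in those rounds under the first instance.
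\end{itemize}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:ladder}}

(i) Let $H$ be strongly observable and let $(b,I)$ be a rung. Each $v\in I$ is observed by itself or by $b$, so it has multiplicity one. Rungs lie in distinct contexts, and hence $\lambda(H)\le|V|$. If $H$ is not strongly observable, some context contains $v\ne b$ such that neither $v$ nor $b$ observes $v$. The baseline $b$ with $\lfloor D\rfloor$ copies of $v$ is then a ladder of degree at most $D$.

(ii) Let $I_1,\dots,I_m$ be the nonempty sets of an optimal family in \eqref{eq:beta}, in order, and fix $b\in I_1$. The action $b$ observes no other element of these sets. Hence the pairs $\big((j,b),\{j\}\times(I_j\setminus\{b\})\big)$ form a ladder, after dropping the first one if it has no candidates. This gives $\lambda(G_M)\ge\max\{1,\beta_M(G)-1\}\ge\beta_M(G)/2$.

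Conversely, take a ladder of $G_M$ and identify each vertex with its action. There are at most $M$ rungs, each $I_j$ is a set by (i), and there is no edge from $I_i$ to $I_j$ for $i<j$. If $a\in I_i\cap I_j$ with $i<j$, then neither $a$ nor $b_i\ne a$ observes $a$, contradicting strong observability. So the sets are disjoint.

It remains to check independence. Suppose that $u\to v$ for distinct $u,v\in I_j$. Since $\deg(u,I_j)\le1$, the action $u$ has no self-loop, so both $v$ and $b_j$ observe it. Since $\deg(v,I_j)\le1$, the action $v$ has no self-loop either, so $b_j$ observes $v$. Then $\deg(b_j,I_j)\ge2$, a contradiction. The size of the ladder is therefore at most $\beta_M(G)$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $D\ge1$. Deleting candidates from a ladder, and dropping empty rungs, leaves a ladder of no larger degree. So there is a ladder $(b_j,I_j)_{j\in[m]}$ of degree at most $D$ and size $N=\min\{\lambda_D(H),T\}$. We have $\min\{T/D,DN\}=\min\{T/D,D\lambda_D(H)\}$. Set
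\[
\eps=\frac1{8D},\qquad\tau=\big\lfloor\min\{D^2,T/N\}\big\rfloor\ge\tfrac12\min\{D^2,T/N\}.
\]
For $j=1,\dots,m$, the adversary presents the context of rung $j$ for a block of $\tau|I_j|$ rounds. It then repeats the last context until round $T$.

Draw $Z_1,\dots,Z_m$ independently. With probability $1/2$ let $Z_j=\bot$, and otherwise let $Z_j$ be a uniform element of the multiset $I_j$. Rewards are independent Bernoulli variables with means
\[
\mu(b_j)=\tfrac12+\eps,\qquad\mu(v)=\tfrac12+2\eps\,\ind{v=Z_j}\quad\text{for }v\in I_j,
\]
and mean zero at all other vertices. Fix an algorithm and let $R$ be its regret averaged over $Z$. Call a round \emph{outside} if the action played has mean zero. Such a round has gap at least $1/2$. Therefore, with $X_j=\sum_{t\text{ outside}}\deg(u_t,I_j)$,
\begin{equation}\label{eq:outside}
\sum_j\E X_j\le2DR.
\end{equation}

For $v\in I_j\cup\{\bot\}$, let $P_j^v$ be the joint law of $(Z_i)_{i\ne j}$ and the history up to the end of block $j$, given $Z_j=v$. Let $d_{j,v}=\TV(P_j^\bot,P_j^v)$, and let $F_j$ be the fraction of block $j$ in which $b_j$ is played. If $Z_j=\bot$, every action of this context other than $b_j$ has gap at least $\eps$. Otherwise $b_j$ has gap $\eps$. Hence
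\begin{equation}\label{eq:test}
R\ge\frac{\eps\tau}2\sum_j\sum_{v\in I_j}\Big(\E[1-F_j\mid Z_j=\bot]+\E[F_j\mid Z_j=v]\Big)\ge\frac{\eps\tau}2\sum_j\sum_{v\in I_j}(1-d_{j,v}).
\end{equation}

Let $O_{j,v}$ be the number of observations of $v$ up to the end of block $j$. We have
\[
\KL\big(\mathrm{Ber}(\tfrac12)\,\|\,\mathrm{Ber}(\tfrac12+2\eps)\big)=-\tfrac12\ln(1-16\eps^2)\le16\eps^2.
\]
The chain rule, applied conditionally on $(Z_i)_{i\ne j}$, and Pinsker's inequality give $d_{j,v}^2\le8\eps^2\,\E[O_{j,v}\mid Z_j=\bot]$. A round that is not outside observes no element of $I_j$ before block $j$, and at most one during block $j$. Thus $\sum_{v\in I_j}O_{j,v}\le\tau|I_j|+X_j$. Using $\E[X_j\mid Z_j=\bot]\le2\E X_j$ and \eqref{eq:outside}, we obtain
\[
\sum_j\sum_{v\in I_j}d_{j,v}^2\le8\eps^2(\tau N+4DR)\le\frac N8+\frac R{2D}.
\]
If $R\le DN/4$, the right-hand side is at most $N/4$. The Cauchy--Schwarz inequality then gives $\sum_j\sum_{v\in I_j}d_{j,v}\le N/2$, and \eqref{eq:test} yields
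\[
R\ge\frac{\eps\tau N}4\ge\frac1{64}\min\{DN,T/D\}.
\]
The bound $R\ge\min\{DN,T/D\}/64$ also holds if $R>DN/4$. Taking the supremum over $D$ proves the first claim.

If $T\ge\lambda(H)^3$, choose $D=\sqrt{T/\lambda(H)}\ge\lambda(H)$. The degree of a ladder is at most its size, so $\lambda_D(H)=\lambda(H)$ and $\Phi_T(H)\ge\sqrt{\lambda(H)T}$.\qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof of Lemma~\ref{lem:regret}}\label{app:regret}

Call layer $\ell$ \emph{accurate} if, after every round, $|\widehat\mu_\ell(v)-\mu(v)|<\eps_\ell$ for all $v$ with $N_\ell(v)\ge n_\ell$. We first show that
\begin{equation}\label{eq:accurate}
\PP(\text{layer }\ell\text{ is not accurate})\le\frac1{1+T\eps_\ell^2}.
\end{equation}
Fix $\ell$ and $v$, and write $\eps=\eps_\ell$. Let $\mathcal F_{t-1}$ contain the first $t-1$ rounds and $c_t$. Let $o_t$ indicate that round $t$ belongs to layer $\ell$ and that $u_t\to v$. Then $q_t=\E[o_t\mid\mathcal F_{t-1}]$ is the increase of $N_\ell(v)$ in round $t$. Set $X_t=o_t(r_t(v)-\mu(v)-\eps)$. Applying Hoeffding's lemma conditionally on $\mathcal F_{t-1}$ and $u_t$, we get
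\[
\E[e^{4\eps X_t}\mid\mathcal F_{t-1}]\le\E[e^{-2\eps^2o_t}\mid\mathcal F_{t-1}]=1-q_t(1-e^{-2\eps^2})\le e^{-\eps^2q_t},
\]
where the last step uses $1-e^{-a}\ge a/2$ for $a\in[0,1]$. Hence $W_t=\exp\big(\sum_{s\le t}(4\eps X_s+\eps^2q_s)\big)$ is a nonnegative supermartingale.

Suppose that after round $t$ we have $N_\ell(v)\ge n_\ell$, and that either $v$ has no observation in layer $\ell$ or $\widehat\mu_\ell(v)\ge\mu(v)+\eps$. Then $\sum_{s\le t}X_s\ge0$, so $W_t\ge e^{\Lambda_\ell}$. By Ville's inequality, the probability that this ever happens is at most $e^{-\Lambda_\ell}$. Downward deviations are symmetric. A union bound over both signs and all $v$ proves \eqref{eq:accurate}.

Let $\ell^*$ be the smallest layer that is not accurate, with $\ell^*=\infty$ and $\eps_\infty=0$ if there is none. We claim that whenever $\ell_c=\ell\le\ell^*$, the set $A_c$ contains an optimal action of $c$, and all its actions have gap at most $8\eps_\ell$. This is clear for $\ell=1$. An elimination step in an accurate layer $\ell$ keeps the optimal action, and keeps only actions with gap at most $4\eps_\ell=8\eps_{\ell+1}$. The claim follows by induction.

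In particular, if $\ell_c\le\ell^*$ and $|A_c|=1$, the action played has gap zero. If $\ell_c>\ell^*$, all actions in $A_c$ have gap at most $8\eps_{\ell^*}$, because $A_c$ only shrinks. So on every run the sum of the gaps is at most
\[
\sum_t\ind{u_t\notin A_{c_t}}+8\sum_\ell\eps_\ell T_\ell+8T\eps_{\ell^*},
\]
where $A_{c_t}$ is taken at the time of play. By (E4), the first term has expectation at most $\E\sum_\ell\eps_\ell T_\ell$. By \eqref{eq:accurate},
\[
T\,\E\eps_{\ell^*}\le\sum_\ell\frac{T\eps_\ell}{1+T\eps_\ell^2}\le\sum_\ell\min\{T\eps_\ell,1/\eps_\ell\}\le4\sqrt T.
\]
The lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:count}}\label{app:extract}

We isolate the properties of a layer that are needed to build a ladder.

\begin{definition}
Let $B\ge1$. A \emph{$B$-schedule} of length $S$ is a sequence $(c_s,\rho_s,y_s,\nu_s)_{s\in[S]}$, where $c_s$ is a context, $\rho_s\in(0,1]$, and $y_s,\nu_s$ are distributions on $V_{c_s}$, such that
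\begin{itemize}
\item[(S1)] $\sum_{s:c_s=c}\rho_s\le B$ for every context $c$;
\item[(S2)] $\nu_s(v)\le1/2$ for all $s$ and $v$;
\item[(S3)] $y_s(\Out(u))\le\rho_s$ for all $s$ and all $u$ in the support of $y_s$ or of $\nu_s$;
\item[(S4)] $\sum_{r<s}(y_r+\nu_r)(\In(v))\le B$ for all $s$ and all $v$ in the support of $y_s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:schedule}
Fix a run of Algorithm~\ref{alg:main} with an admissible rule. Number the rounds of layer $\ell$ by $s\in[T_\ell]$, and let $c_s,g_s,y_s,\nu_s$ be their contexts and the quantities in (E1)--(E3). With $\rho_s=\max\{g_s,1/T\}$, the sequence $(c_s,\rho_s,y_s,\nu_s)_s$ is a $5n_\ell$-schedule.
\end{lemma}

\begin{proof}
Let $U_s$ and $\pi_s$ be the set $U$ and the distribution played in round $s$ of the layer. For (S1), let $s'$ be the last of these rounds with context $c$, and pick $v\in U_{s'}$. The set $A_c$ does not change while $c$ is in layer $\ell$, and exposures only grow. Therefore $v\in U_s$ for every $s$ with $c_s=c$. By (E1), each such round adds at least $g_s/4$ to $N_\ell(v)$. Just before round $s'$ we still have $N_\ell(v)<n_\ell$. It follows that $\sum_{s:c_s=c}g_s\le4n_\ell+1$, and so $\sum_{s:c_s=c}\rho_s\le4n_\ell+2\le5n_\ell$.

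Property (S2) holds because at least two actions survive in each of these rounds. Property (S3) follows from (E2), since both supports lie in the surviving set. Finally, if $v\in U_s$, then (E3) gives
\[
\sum_{r<s}(y_r+\nu_r)(\In(v))\le4\sum_{r<s}\pi_r(\In(v))<4n_\ell,
\]
which proves (S4).
\end{proof}

The next lemma is a deterministic statement about schedules. The randomness in its proof is unrelated to that of the algorithm. Part (ii) will be used for Theorem~\ref{thm:all}.

\begin{lemma}\label{lem:extract}
Consider a $B$-schedule of length $S$.
\begin{itemize}
\item[(i)] We have $S\le1024\,B\,\lambda(H)$.
\item[(ii)] Let $H=G_M$, $D\ge1$ and $L\ge\log_2(4K)$. Suppose that, for all $a\in[K]$,
\begin{equation}\label{eq:load}
y_s(\Out(a))\le D\rho_s\ \text{ for all }s,\qquad\text{and}\qquad\sum_sy_s(\Out(a))\le DBL.
\end{equation}
Then $S\le2048\,B\,\lambda_{2DL}(H)$.
\end{itemize}
\end{lemma}

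\begin{proof}
Let $\kappa=1/16$. Give round $s$ a number $k_s=\lceil1/\rho_s\rceil$ of \emph{slots}. Then $1\le k_s\rho_s\le2$ and $(k_s-1)\rho_s\le1$. Make all the following choices independently.
\begin{itemize}
\item \emph{Select} round $s$ with probability $\kappa\rho_s/B$.
\item Draw a baseline $b_s\sim\nu_s$.
\item \emph{Fill} each slot of round $s$ with probability $\kappa$, and if so give it a value drawn from $y_s$.
\end{itemize}
A slot is \emph{live} if it is filled and its round is selected. The expected number of live slots is $\sum_s\kappa^2k_s\rho_s/B\ge S/(256B)$.

\emph{Part (i).} A live slot of round $s$ with value $v$ is discarded if one of the following events occurs. All of them refer to the original draws, before anything is discarded.
\begin{enumerate}
\item Another round with context $c_s$ is selected.
\item The baseline $b_s$ equals $v$.
\item The vertex $v$ observes the value of another filled slot of round $s$.
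\item The baseline $b_s$ observes the value of another filled slot of round $s$.
\item For some selected $r<s$, the vertex $v$ is observed by $b_r$ or by the value of a filled slot of round $r$.
\end{enumerate}
Let $I_s$ be the multiset of values of the live slots of round $s$ that remain. We check that the pairs $(b_s,I_s)$ with $I_s\ne\varnothing$, in increasing order of $s$, form a ladder. Event 1 ensures that their contexts are distinct, and event 2 that $b_s\notin I_s$. By event 3, the value $u$ of a remaining slot observes the value of no other slot of its round, so $\deg(u,I_s)\le1$. Event 4, applied to any one remaining slot, gives $\deg(b_s,I_s)\le1$. Event 5 excludes edges from an earlier rung to $I_s$.

Now condition on a given slot of round $s$ being live with value $v$. All other choices keep their distribution. Event 1 has probability at most $\kappa$ by (S1). Event 2 has probability at most $1/2$ by (S2). By (S3), events 3 and 4 each have probability at most $(k_s-1)\kappa\rho_s\le\kappa$. By (S4), the probability of event 5 is at most
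\[
\sum_{r<s}\frac{\kappa\rho_r}B\Big(\nu_r(\In(v))+k_r\kappa\,y_r(\In(v))\Big)\le\frac\kappa B\sum_{r<s}(\nu_r+y_r)(\In(v))\le\kappa,
\]
where we used $\rho_r\le1$ and $\rho_rk_r\kappa\le1$. The slot thus remains with probability at least $1/2-4\kappa=1/4$. The expected size of the ladder is at least $S/(1024B)$, which proves (i).

\emph{Part (ii).} For $a\in[K]$, let $Y_a$ be the number of live slots with value in $\Out(a)$. We add a sixth rule: if $\max_aY_a>2DL$, discard every slot. The resulting ladder has degree at most $2DL$. It suffices to show that, under the same conditioning, this event has probability at most $1/8$. Each live slot then remains with probability at least $1/8$, and the expected size is at least $S/(2048B)$.

Fix $a$. The number $Q_r$ of filled slots of round $r$ with value in $\Out(a)$ is binomial, with mean
\[
m_r=k_r\kappa\,y_r(\Out(a))\le\frac{2\kappa\,y_r(\Out(a))}{\rho_r}\le\frac D8.
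\]
Since $e^\theta-1\le2\theta$ on $[0,1]$, we have $\E e^{Q_r/D}\le e^{2m_r/D}\le1+4m_r/D$. A round $r\ne s$ contributes $Q_r$ to $Y_a$ if it is selected, and zero otherwise. Its factor in the conditional expectation of $e^{Y_a/D}$ is therefore at most
\[
1+\frac{\kappa\rho_r}B\cdot\frac{4m_r}D\le\exp\Big(\frac{8\kappa^2\,y_r(\Out(a))}{DB}\Big).
\]
By \eqref{eq:load}, the product of these factors is at most $e^{L/32}$. Round $s$ contributes a factor of at most $e^{1/D}e^{2m_s/D}\le e^{5/4}$. By Markov's inequality and a union bound over $a$, the sixth event has conditional probability at most
\[
K\,e^{5/4+L/32-2L}\le\tfrac14\,e^{5/4-31L/32}\le\tfrac18,
\]
because $K\le e^L/4$ and $L\ge3$.
\end{proof}

Lemma~\ref{lem:count} follows from Lemma~\ref{lem:schedule} and Lemma~\ref{lem:extract}(i) with $B=5n_\ell$.

\subsection{Regret analysis}\label{app:sum}

Write $\lambda=\lambda(H)$ and $\eta=\sqrt{\lambda\ln(2|V|)/T}$. Since $\sum_\ell T_\ell\le T$, the layers with $\eps_\ell<\eta$ contribute at most $\eta T$ to $\sum_\ell\eps_\ell T_\ell$.

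For each integer $i\ge0$, at most one layer has $\eps_\ell\in[2^i\eta,2^{i+1}\eta)$. We have $\lambda\le|V|$ by Lemma~\ref{lem:ladder}, and $\ln(2|V|)\le|V|$. For this layer, then, $1+T\eps_\ell^2\le8\cdot4^i|V|^2$, and so $\Lambda_\ell\le(4+i)\ln(2|V|)$. Lemma~\ref{lem:count} gives
\[
\sum_{\ell:\eps_\ell\ge\eta}\eps_\ell T_\ell\le5120\,\lambda\sum_{\ell:\eps_\ell\ge\eta}\frac{\Lambda_\ell}{\eps_\ell}\le\frac{5120\,\lambda\ln(2|V|)}\eta\sum_{i\ge0}\frac{4+i}{2^i}=51200\,\eta T.
\]
By Lemma~\ref{lem:regret}, $R_T\le9\cdot51201\,\eta T+32\sqrt T$. Since $\sqrt T\le\eta T=\sqrt{\lambda T\ln(2|V|)}$, this proves Theorem~\ref{thm:main}.\qed

\section{Proofs of Section~\ref{sec:all}}\label{app:all}

\subsection{Proof of Lemma~\ref{lem:weights}}

Fix a layer $\ell$, and write $D=D_\ell\ge8$ and $n=n_\ell$. Index all quantities by the rounds $s$ of this layer, and let $w^s$ be the weight vector before round $s$. We show by induction that $z_s(V)\le2/D$ and $\gamma_s\ge1/4$.

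Suppose that this holds for all $r<s$. Then each earlier $\pi_r$ is a distribution with $\pi_r\ge z_r$. For $v\in U_s$, the weight update gives
\begin{equation}\label{eq:weights}
\sum_{a:\,v\in\Out(a)}w^s(a)\le1+\frac1n\sum_{r<s}z_r(\In(v))\le1+\frac1n\sum_{r<s}\pi_r(\In(v))<2.
\end{equation}
Consequently,
\[
z_s(V)=\frac1D\sum_{v\in U_s}y_s(v)\sum_{a:\,v\in\Out(a)}w^s(a)\le\frac2D\le\frac14.
\]
Since $\widetilde x_s(V)\le1$, we get $\gamma_s\ge1/4$. This completes the induction, and shows that $\pi_s$ is a distribution satisfying (E3).

The optimality of $x_s$ and $y_s$ in the game means that
\begin{equation}\label{eq:game2}
\widetilde x_s(\In(v))\ge g_s\quad\text{for }v\in U_s,\qquad h_s(u)\,y_s(\Out(u))\le g_s\quad\text{for }u\in V_{c_s}.
\end{equation}
This gives (E1) and (E2). The mass of $\pi_s$ on eliminated actions is at most $1/(4D)+2/D\le\eps_\ell$, which is (E4).

For the second claim, fix $a$ and note that
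\[
w^{s+1}(a)=w^s(a)\Big(1+\frac{y_s(\Out(a))}{Dn}\Big).
\]
The weight changes only if $\Out(a)$ meets $U_s$. In that case $w^s(a)<2$ by \eqref{eq:weights}, so $w^{s+1}(a)<4$. The weight therefore starts at $1/K$ and never exceeds $4$. Since $1+\theta\ge2^\theta$ on $[0,1]$, we conclude that $\sum_sy_s(\Out(a))/(Dn)\le\log_2(4K)$.\qed

\subsection{Proof of Theorem~\ref{thm:all}}

By Lemmas~\ref{lem:weights} and~\ref{lem:schedule}, the rounds of layer $\ell$ form a $B$-schedule with $B=5n_\ell$. We verify \eqref{eq:load} with $D=D_\ell$. Its first part follows from \eqref{eq:game2} applied to $u=(c_s,a)$, because $h_s(u)\ge1/D_\ell$. Its second part follows from Lemma~\ref{lem:weights}. Set $\Delta_\ell=2D_\ell L=8L/\eps_\ell$. Lemma~\ref{lem:extract}(ii) gives
\[
T_\ell\le\min\{T,\ 10240\,n_\ell\,\lambda_{\Delta_\ell}\},
\]
where we omit the argument $G_M$. We have $\Lambda_\ell\le\ln(4MKT)\le L^2$. Hence $\eps_\ell n_\ell\le L^2/\eps_\ell=L\Delta_\ell/8$, while $\eps_\ell T=8LT/\Delta_\ell$. Therefore
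\[
\eps_\ell T_\ell\le1280\,L\,\phi_\ell,\qquad\text{where }\phi_\ell:=\min\{T/\Delta_\ell,\ \Delta_\ell\lambda_{\Delta_\ell}\}\le\Phi_T.
\]
From one layer to the next, $T/\Delta_\ell$ halves and $\Delta_\ell\lambda_{\Delta_\ell}$ at least doubles. The layers with $\Delta_\ell\lambda_{\Delta_\ell}\le T/\Delta_\ell$ thus form a finite, possibly empty, initial segment. Along this segment $\phi_\ell$ at least doubles, and after it $\phi_\ell$ halves. Each part sums to at most $2\Phi_T$, so $\sum_\ell\phi_\ell\le4\Phi_T$.

Lemma~\ref{lem:regret} now gives $R_T\le9\cdot5120\,L\,\Phi_T+32\sqrt T$. Since $\sqrt T\le\Phi_T$, the upper bound follows. The lower bound is Theorem~\ref{thm:lower}.\qed

\section{Motivating examples}\label{app:example}

\xhdr{The gap between the earlier bounds.} Let $M=m$ and $K=m^2$. The actions are the cells $(i,j)$ of an $m\times m$ grid, where $i$ is the row and $j$ the column, ordered lexicographically. Each cell observes itself and all earlier cells in other columns. Apart from its self-loops this graph is acyclic, and its $M$ columns are independent sets. Thus $\mas(G)=\overline\beta_M(G)=K$, and \eqref{eq:old} is $\widetilde O(\sqrt{KT})$.

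We claim that $\beta_M(G)\le2m-1$. Cells in different columns are adjacent, so each independent set lies in one column. Take a family as in \eqref{eq:beta}, drop its empty sets, and merge consecutive sets that lie in the same column. This gives sets $J_1,\dots,J_q$ with $q\le m$, in which consecutive sets lie in different columns. There is no edge from $J_k$ to $J_{k+1}$, so every cell of $J_k$ precedes every cell of $J_{k+1}$. If $f_k$ and $l_k$ are the first and last rows met by $J_k$, then $l_k\le f_{k+1}$, and
\[
\sum_k|J_k|\le\sum_k(l_k-f_k+1)\le(m-1)+q\le2m-1.
\]
By Corollary~\ref{cor:beta}, the minimax regret is $O(K^{1/4}\sqrt{T\log K})$.

\xhdr{Why the covering strategy is not enough.} Take $M$ groups of actions, each with $m$ hubs and $2m$ leaves, and give every action a self-loop. Each hub observes two leaves of its group, which no other hub observes, and all hubs of the other groups. Each leaf observes every action outside its group.

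Every independent set lies in one group. Moreover, a family as in \eqref{eq:beta} meets at most two groups. Indeed, its first nonempty set observes all hubs of the other groups. The first set from another group therefore consists of leaves, and these observe all remaining groups. Hence $\beta_M(G)\le6m$, and by Lemma~\ref{lem:count} layer $\ell$ lasts $O(mn_\ell)$ rounds under \textsc{Explore}.

Now suppose that in layer $\ell$ the surviving set of context $c$ is group $c$, and that the contexts complete this layer one after another. As long as all leaves of the group are in $U$, the game has value $1/m$, and its only optimal strategy $x$ is uniform on the hubs. A learner that plays $x$ alone never observes a leaf of another group. It needs at least $mn_\ell$ rounds in every context, and so at least $Mmn_\ell$ rounds in total.

\end{document}
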